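# Uniqueness of quantum fidelity measures for mixed states

Claude

*Autonomous unpublished manuscript*

**Abstract.** Jozsa's axioms for a mixed-state fidelity have infinitely many solutions. Liang *et al.* compared several of them against eleven further properties, concerning concavity, multiplicativity, monotonicity and metrics. Here we treat all solutions at once. Among multiplicative solutions, we prove that the Uhlmann–Jozsa fidelity is the only one that is separately concave, the only one that is monotone under partial trace, and the only one whose Bures distance is a metric. Neither continuity nor a formula for commuting states is assumed. A dimension-independent Lipschitz bound also gives uniqueness, whereas new norm-based fidelities show that no Hölder exponent below one does. Finally, we determine exactly which sets of the eleven properties are compatible with the axioms. There are three maximal sets, realized by the Uhlmann–Jozsa fidelity, the quantum Chernoff quantity, and a fidelity based on two-outcome tests.

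## 1 Introduction

A fidelity reduces the comparison of two quantum states to one number. If either state is pure, this number is a transition probability. If both are mixed, as is usual in the laboratory, a definition has to be chosen, and one would like physical principles to make the choice.

The standard definition is due to Uhlmann [1] and Jozsa [2]. Jozsa also proposed a short list of axioms, but these do not determine it [3]. The main result of Liang *et al.* [4] is that even a strengthened list admits an infinite family of solutions. They compared candidate measures by tabulating which further properties each one has.

A comparison of examples leaves two questions open. An undiscovered measure might share the useful properties of the standard one. It might even combine properties that no known measure has together. To address these questions, one needs statements about every solution of the axioms.

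Section 2 recalls the axioms and earlier work, and gives the examples that show our results are sharp. Section 3 presents two uniqueness theorems. Section 4 decides, for every set of the properties tabulated in [4], whether some fidelity possesses it. The Summary states a remaining open case. Longer proofs are in the Appendices, where we also confirm the nine table entries conjectured in [4].

## 2 Fidelity measures for mixed states

### 2.1 Axioms and auxiliary properties

A measure $\mathcal F$ is a function on pairs of density matrices, defined in every finite dimension. We call it a *Jozsa fidelity* if it obeys the axioms in the form used in [4]:

- **J1a)** $0\le\mathcal F(\rho,\sigma)\le1$.
- **J1b)** $\mathcal F(\rho,\sigma)=1$ exactly when $\rho=\sigma$.
- **J1c)** $\mathcal F(\rho,\sigma)=0$ exactly when $\rho\sigma=0$.
- **J2)** $\mathcal F$ is symmetric.
- **J3)** $\mathcal F(\rho,\sigma)=\operatorname{tr}(\rho\sigma)$ when one of the states is pure.
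- **J4)** $\mathcal F$ is unchanged when the same unitary acts on both states.

The eleven auxiliary properties of [4] fall into four groups.

- *Concavity.* $\mathcal F$ is separately concave (**Sep**) or jointly concave (**Joint**).
- *Multiplicativity.* The identity $\mathcal F(\rho\otimes\rho',\sigma\otimes\sigma')=\mathcal F(\rho,\sigma)\mathcal F(\rho',\sigma')$ holds always (**Mult**), or for a common ancilla $\rho'=\sigma'$ (**Anc**). The tensor-power version is $\mathcal F(\rho^{\otimes n},\sigma^{\otimes n})=\mathcal F(\rho,\sigma)^n$ (**Pow**).
- *Monotonicity.* $\mathcal F$ does not decrease under partial traces (**Tr**), rank-one projective measurements (**Proj**), or arbitrary channels (**Mon**).
- *Metrics.* The Bures angle $d_A=\arccos\sqrt{\mathcal F}$ (**Ang**), the Bures distance $d_B=(1-\sqrt{\mathcal F})^{1/2}$ (**Bur**), or the sine distance $d_S=\sqrt{1-\mathcal F}$ (**Sin**) is a metric.

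Without qualification, "multiplicative" means Mult and "monotone" means Mon. Note that Ang $\Rightarrow$ Bur $\Rightarrow$ Sin. Indeed, the maps $d_B=\sqrt2\sin(d_A/2)$ and $d_S=d_B\sqrt{2-d_B^2}$ are increasing and concave on the relevant ranges, and vanish at zero.

We identify probability vectors with diagonal states, and write

$$\tau_x=\operatorname{diag}(1-x,x),\qquad Q_s(p,q)=\sum_{i:\,p_iq_i>0}p_i^sq_i^{1-s}.$$

Schatten norms are denoted by $\|\cdot\|_p$.

### 2.2 Uhlmann–Jozsa fidelity

The Uhlmann–Jozsa fidelity

$$\mathcal F_1(\rho,\sigma)=\|\sqrt\rho\sqrt\sigma\|_1^2$$

has all eleven properties except Joint [4]. It is the largest transition probability between purifications [1]. Hence every monotone Jozsa fidelity satisfies

$$\mathcal F\ge\mathcal F_1. \tag{2.1}$$

It is also the minimum, over measurements, of the classical fidelity $Q_{1/2}^2$ of the outcome distributions [5]. These two facts characterize $\mathcal F_1$ if one postulates both monotonicity and the classical formula for all commuting states. See [6, 7] for extremal characterizations of this kind. Postulating the classical formula, however, already prescribes the fidelity of many mixed states. We therefore ask:

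- *Which structural properties, added to Jozsa's axioms, leave $\mathcal F_1$ as the only possibility?*

### 2.3 Alternative fidelities and related work

The other Jozsa fidelities considered in [4] are the norm-based measures

$$\mathcal F_p(\rho,\sigma)=\frac{\|\sqrt\rho\sqrt\sigma\|_p^2}{\max(\|\rho\|_p^2,\|\sigma\|_p^2)}$$

and the quantum Chernoff quantity [8]

$$\mathcal F_Q(\rho,\sigma)=\min_{0\le s\le1}\operatorname{tr}(\rho^s\sigma^{1-s}).$$

More recently, monotonicity has been shown to select $\sqrt{\mathcal F_1}$ within particular one-parameter families of overlaps [9, 10].

The closest general results concern additive divergences. Mu *et al.* [11] represented the classical ones as integrals of Rényi divergences. Verhagen *et al.* [12] gave conditions for large-sample conversion between block-diagonal pairs with pure blocks. Roy [13] characterized all additive, monotone extensions of a given classical Rényi divergence to full-rank states. All of these rest on monotonicity, and the last prescribes the classical values. Our Theorem 1 prescribes no classical formula, and three of its four criteria do not involve monotonicity.

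### 2.4 Test fidelity

Restricting the measurements in [5] to two outcomes gives

$$\mathcal F_T(\rho,\sigma)=\min_{0\le E\le\mathbf 1}\mathcal F_1\big(\tau_{\operatorname{tr}E\rho},\tau_{\operatorname{tr}E\sigma}\big). \tag{2.2}$$

The quantity $-\ln\mathcal F_T$ is the test-measured Rényi divergence of order $1/2$, studied by Mosonyi and Hiai [14]. As a fidelity, it combines the joint concavity of $\mathcal F_Q$ with the metric properties of $\mathcal F_1$.

**Proposition 1.** *$\mathcal F_T$ is a Jozsa fidelity with the properties Sep, Joint, Anc, Tr, Proj, Mon, Ang, Bur and Sin.*

### 2.5 Multiplicative fidelities

Multiplicativity alone does not single out $\mathcal F_1$. For $a,b\in(0,1]$, let

$$M_{a,b}(\rho,\sigma)=\|\rho^{a/2}\sigma^{b/2}\|_{2/(a+b)}.$$

These are powers of the $\alpha$–$z$ trace functionals [15]. For $0<\gamma<1$, define

$$\mathcal F^{(\gamma)}=\left(\frac{M_{\gamma,1}\,M_{1,\gamma}}{M_{\gamma,\gamma}}\right)^2, \tag{2.3}$$

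with the value zero if $\rho\sigma=0$.

**Proposition 2.** *Each $\mathcal F^{(\gamma)}$ is a multiplicative Jozsa fidelity different from $\mathcal F_1$. In every dimension it satisfies*

$$\Big|\sqrt{\mathcal F^{(\gamma)}(\rho,\sigma)}-\sqrt{\mathcal F^{(\gamma)}(\rho,\sigma')}\Big|\le3\sqrt2\,\big[1-\mathcal F_1(\sigma,\sigma')\big]^{\gamma/2}. \tag{2.4}$$

One can also retain the classical formula. Put $H_k=\rho\sigma^k\rho$ and

$$G(\rho,\sigma)=\frac{\operatorname{tr}(H_1H_2H_1H_2)}{\operatorname{tr}(H_1^2H_2^2)},\qquad \mathcal F_G(\rho,\sigma)=\mathcal F_1(\rho,\sigma)\,G(\rho,\sigma)\,G(\sigma,\rho),$$

again with $\mathcal F_G=0$ if $\rho\sigma=0$.

**Proposition 3.** *$\mathcal F_G$ is a multiplicative Jozsa fidelity different from $\mathcal F_1$. It agrees with $\mathcal F_1$ on commuting states and has the property Proj.*

The three propositions are proved in Appendix A.

## 3 Uniqueness from auxiliary properties

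Our main result is the following.

**Theorem 1.** *For a multiplicative Jozsa fidelity $\mathcal F$, the following are equivalent.*

*(a) $\mathcal F=\mathcal F_1$.*

*(b) For all states, $\mathcal F\big(\rho,\tfrac12(\sigma+\sigma')\big)\ge\min\{\mathcal F(\rho,\sigma),\mathcal F(\rho,\sigma')\}$.*

*(c) $\mathcal F$ does not decrease under partial traces.*

*(d) $(1-\sqrt{\mathcal F})^{1/2}$ is a metric.*

*(e) There is a constant $K$, independent of the dimension, such that for all states*

$$\Big|\sqrt{\mathcal F(\rho,\sigma)}-\sqrt{\mathcal F(\rho,\sigma')}\Big|\le K\big[1-\mathcal F_1(\sigma,\sigma')\big]^{1/2}. \tag{3.1}$$

Condition (b) holds whenever some positive power of $\mathcal F$ is separately concave. By Proposition 2, the exponent in (e) cannot be lowered. By Proposition 3, partial traces in (c) cannot be replaced by rank-one projective measurements. By Proposition 1, multiplicativity cannot be dropped, even if (b)–(e) are all imposed.

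The equivalence of (a) and (c) has no classical counterpart. On probability vectors, $Q_sQ_{1-s}$ satisfies the axioms for every $0<s<1$, and is multiplicative and monotone. The proof below makes essential use of non-orthogonal pure states.

It is known that (a) implies (b), (c) and (d) [4]. For any Jozsa fidelity, (d) and the bound $d_B\le1$ give

$$\Big|\sqrt{\mathcal F(\rho,\sigma)}-\sqrt{\mathcal F(\rho,\sigma')}\Big|\le2d_B(\sigma,\sigma')\le2\sqrt{1-\mathcal F(\sigma,\sigma')}. \tag{3.2}$$

Thus (a) also implies (e). We now prove the converses.

### 3.1 Multiplicativity under tensor products

Let $\mathcal F$ be a multiplicative Jozsa fidelity. For nonzero positive semidefinite matrices, put

$$f(A,B)=\Big[\operatorname{tr}A\,\operatorname{tr}B\;\mathcal F\Big(\frac A{\operatorname{tr}A},\frac B{\operatorname{tr}B}\Big)\Big]^{1/2}.$$

This function is symmetric, unitarily invariant and multiplicative. It satisfies $f(aA,bB)=\sqrt{ab}\,f(A,B)$ and $f(A,A)=\operatorname{tr}A$. It equals $\sqrt{\operatorname{tr}AB}$ if either argument has rank one.

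**Lemma 1.** *For every $J\ge0$, one has $f(A\oplus0,B\oplus J)=f(A,B)$.*

*Proof.* Let $A,B$ act on $\mathcal H$. Let $e$ be a unit eigenvector of $B$ with eigenvalue $\beta>0$, and let $\Pi=ee^\dagger$. Write $\hat A=A\oplus0$, $\hat B=B\oplus J$ and $\hat\Pi=\Pi\oplus0$. Compare the pairs

$$(\hat A\otimes\Pi,\ \hat B\otimes B)\qquad\text{and}\qquad(A\otimes\hat\Pi,\ B\otimes\hat B).$$

Each pair leaves $\mathcal H\otimes e$ invariant and acts there as $(A,\beta B)$. On the orthogonal complements, both first members vanish. The second members have the same spectrum there, counting multiplicities, because $\hat B\otimes B$ and $B\otimes\hat B$ have the same spectrum.

The pairs are therefore unitarily equivalent. Multiplicativity gives $f(\hat A,\hat B)\sqrt\beta=f(A,B)\sqrt\beta$. ∎

Taking $J=0$ shows that $f$ is invariant under isometries, so we may enlarge the Hilbert space freely.

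We next describe a pair by its Gram matrix. Take matrices $R>0$, $S>0$ and a rectangular matrix $T$, and suppose first that

$$\Gamma=\begin{pmatrix}R&T\\T^\dagger&S\end{pmatrix}\ge0.$$

Choose $X,Y$ with $X^\dagger X=R$, $Y^\dagger Y=S$ and $X^\dagger Y=T$, and set

$$N(R,S,T)=f(XX^\dagger,YY^\dagger).$$

Any two choices differ by an isometry, so $N$ is well defined. Every pair of states arises in this way. By polar decomposition, its Uhlmann–Jozsa fidelity is $\|T\|_1^2$.

Now replace $X,Y$ by $X\otimes\psi,\ Y\otimes\phi$, where $\psi,\phi$ are unit vectors with overlap $c\in[0,1]$. This leaves $R$ and $S$ unchanged, so multiplicativity gives

$$N(R,S,cT)=c\,N(R,S,T). \tag{3.3}$$

For arbitrary $T$, the block matrix of $(R,S,cT)$ is positive when $c>0$ is small. We use this to extend $N$ to all $T$, so that (3.3) holds for every $c\ge0$. The properties of $f$ then become:

- **N1)** $N(aR,bS,T)=N(R,S,T)$ for $a,b>0$.
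- **N2)** $N(URU^\dagger,VSV^\dagger,UTV^\dagger)=N(R,S,T)=N(S,R,T^\dagger)$ for unitary $U,V$.
- **N3)** $N$ is multiplicative under tensor products of triples.
- **N4)** $N(1,S,u)=\|u\|$ for a row vector $u$, and $N(S,S,S)=\operatorname{tr}S$.
- **N5)** $N\big(R,S\oplus S',(T\ \ 0)\big)=N(R,S,T)$.

For N1, combine (3.3) with $N(aR,bS,\sqrt{ab}\,T)=\sqrt{ab}\,N(R,S,T)$. Property N5 is Lemma 1.

**Lemma 2.** *If $N(R,S,T)$ never depends on $S$, then $\mathcal F=\mathcal F_1$.*

*Proof.* By N2, it does not depend on $R$ either. If $T=0$, then $N=0$ by (3.3). Otherwise, let $D$ be the diagonal matrix of nonzero singular values of $T$. Then N2, N5 and N4 give

$$N(R,S,T)=N(\mathbf 1,\mathbf 1,T)=N(\mathbf 1,\mathbf 1,D)=N(D,D,D)=\|T\|_1.\qquad∎$$

### 3.2 Concavity and monotonicity

*Proof that (b) or (c) implies (a).* Let $S'\ge S>0$, and write $S'=S+Z^\dagger Z$. Rescale $T$ so that $\Gamma\ge0$, and choose $X,Y$ as above. The triple $(R,S',T)$ is realized by

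$$X'=\begin{pmatrix}X\\0\end{pmatrix},\qquad Y'=\begin{pmatrix}Y\\Z\end{pmatrix}.$$

Put $A=X'X'^\dagger$, $B=Y'Y'^\dagger$ and $U=\mathbf 1\oplus(-\mathbf 1)$. Then $UAU=A$, and

$$\bar B:=\tfrac12(B+UBU)=YY^\dagger\oplus ZZ^\dagger.$$

We claim that $f(A,B)\le f(A,\bar B)$. Under (b), this follows from $f(A,UBU)=f(A,B)$. Under (c), append a maximally mixed qubit, apply $U$ controlled by that qubit, and trace it out. The first two steps preserve $f$, and the last cannot decrease it.

By Lemma 1, $f(A,\bar B)=f(XX^\dagger,YY^\dagger)$. Hence

$$N(R,S',T)\le N(R,S,T)\qquad\text{whenever }S'\ge S.$$

Any $S'>0$ satisfies $bS'\ge S$ for large $b$. By N1, the inequality therefore holds for all $S,S'>0$. Exchanging them gives equality, and Lemma 2 applies. ∎

### 3.3 Metrics

Conditions (d) and (e) supply no order relation, so they need a different argument. We tensor a given pair with an auxiliary pair whose mixed member has $L$ eigenvalues in geometric progression. This multiplies $N$ by $\sqrt L$. Rescaling one eigenvalue of $S$ then affects only the two ends of a progression, and these contribute an error bounded independently of $L$. The details, which complete the proof of Theorem 1, are in Appendix B.1.

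For monotone measures, multiplicativity is needed only for tensor powers, provided that the weakest metric property holds.

**Theorem 2.** *$\mathcal F_1$ is the only Jozsa fidelity with the properties Mon, Pow and Sin.*

The proof is in Appendix B.2. None of the three hypotheses can be omitted, as shown respectively by $\mathcal F_2$, $\mathcal F_T$ and $\mathcal F_Q$.

## 4 Comparisons and relations between measures

Table 1 collects the measures discussed above. Its first three rows account for everything that a Jozsa fidelity can achieve.

**Table 1.** Auxiliary properties of Jozsa fidelities. The rows for $\mathcal F_1$, $\mathcal F_Q$ and $\mathcal F_2$ are from [4]. The other rows follow from Propositions 1–3 and Theorems 1–2. A question mark denotes an entry not decided here.

| | Sep | Joint | Anc | Pow | Mult | Tr | Proj | Mon | Ang | Bur | Sin |
|---|---|---|---|---|---|---|---|---|---|---|---|
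| $\mathcal F_1$ | ✓ | × | ✓ | ✓ | ✓ | ✓ | ✓ | ✓ | ✓ | ✓ | ✓ |
| $\mathcal F_Q$ | ✓ | ✓ | ✓ | ✓ | × | ✓ | ✓ | ✓ | × | × | × |
| $\mathcal F_T$ | ✓ | ✓ | ✓ | × | × | ✓ | ✓ | ✓ | ✓ | ✓ | ✓ |
| $\mathcal F_2$ | × | × | ✓ | ✓ | × | × | × | × | × | × | ✓ |
| $\mathcal F^{(\gamma)}$ | × | × | ✓ | ✓ | ✓ | × | ? | × | × | × | ? |
| $\mathcal F_G$ | × | × | ✓ | ✓ | ✓ | × | ✓ | × | × | × | ? |

**Theorem 3.** *A set of the eleven auxiliary properties is possessed by some Jozsa fidelity if and only if it is possessed by $\mathcal F_1$, by $\mathcal F_Q$, or by $\mathcal F_T$.*

*Proof.* We establish two incompatibilities.

First, Joint excludes Mult. For $p=(\frac12,\frac12,0)$ and $q=(\frac12,0,\frac12)$, joint concavity gives $\mathcal F(p,q)\ge\frac12$. Under Mult, two applications of Lemma 1 give $\mathcal F(p,q)=\frac14$.

Second, Joint and Pow together exclude Sin. Two distributions have a common convex component of weight $\sum_i\min(p_i,q_i)$. Joint concavity makes this weight a lower bound on $\mathcal F$. Applying the bound to tensor powers and using Chernoff's theorem [16], we obtain

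$$\mathcal F(p,q)\ge\lim_{n\to\infty}\Big[\sum_x\min\big(p^{\otimes n}(x),q^{\otimes n}(x)\big)\Big]^{1/n}=\min_{0\le s\le1}Q_s(p,q).$$

Taylor expansion gives, uniformly in $s\in[0,1]$,

$$Q_s(\tau_{1/4},\tau_{1/4+\epsilon})=1-\tfrac83s(1-s)\epsilon^2+O(\epsilon^3).$$

Hence $d_S(\tau_{1/4},\tau_{1/4+\epsilon})\le\sqrt{2/3}\,\epsilon+O(\epsilon^2)$ for $\epsilon>0$. On the other hand, J3 gives $d_S(\tau_0,\tau_x)=\sqrt x$. The triangle inequality would then require

$$d_S(\tau_{1/4},\tau_{1/4+\epsilon})\ge\sqrt{\tfrac14+\epsilon}-\tfrac12=\epsilon+O(\epsilon^2),$$

which is impossible for small $\epsilon$.

Now take a set of properties possessed by a Jozsa fidelity. If it omits Joint, then $\mathcal F_1$ possesses it. If it contains Joint but not Pow, it omits Mult, and $\mathcal F_T$ possesses it. If it contains both Joint and Pow, it omits Mult and all three metric properties, and $\mathcal F_Q$ possesses it. The converse is immediate. ∎

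For monotone measures, the uniqueness question also has a complete answer.

**Corollary 1.** *Consider a set of auxiliary properties that contains Mon but not Joint. It singles out $\mathcal F_1$ among Jozsa fidelities if and only if it contains Mult, or contains Pow together with one of Ang, Bur and Sin.*

*Proof.* Sufficiency follows from Theorems 1 and 2. In every other case, $\mathcal F_T$ or $\mathcal F_Q$ is a second solution. ∎

## 5 Summary

Jozsa's axioms have infinitely many multiplicative solutions. Apart from $\mathcal F_1$, every one of them violates separate concavity, monotonicity under partial trace, and the triangle inequality for the Bures distance. The Uhlmann–Jozsa formula can thus be derived from structural requirements, without reference to purifications or to a classical fidelity.

If joint concavity is wanted, general multiplicativity must be given up. One may then keep either the tensor-power rule, as $\mathcal F_Q$ does, or the metrics, as $\mathcal F_T$ does, but not both.

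For multiplicative measures, one case is left open. We do not know whether Mult and Sin, with or without Proj, force $\mathcal F=\mathcal F_1$. The sine distance controls changes in $\mathcal F$, whereas the argument of Appendix B.1 needs control of $\sqrt{\mathcal F}$.

## Appendix A. Detailed proofs

### A.1 Test fidelity

*Proof of Proposition 1.* Axioms J1a, J2 and J4 are immediate. Axiom J1b holds because distinct states give different probabilities for some $E$. Monotonicity of $\mathcal F_1$ gives $\mathcal F_T\ge\mathcal F_1$. Taking $E$ to be the support projector of $\rho$ attains this bound when $\rho$ is pure or $\rho\sigma=0$. This proves J3 and J1c.

The adjoint of a channel maps tests to tests, which gives Mon. In turn, Mon implies Tr, Proj and Anc.

On qubits, $\mathcal F_1$ equals the super-fidelity and is therefore jointly concave [3]. Thus (2.2) is a minimum of jointly concave functions, which gives Joint and Sep.

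Finally,

$$\arccos\sqrt{\mathcal F_T(\rho,\sigma)}=\max_E\Big|\arcsin\sqrt{\operatorname{tr}E\rho}-\arcsin\sqrt{\operatorname{tr}E\sigma}\Big|$$

obeys the triangle inequality. This gives Ang, and hence Bur and Sin. ∎

### A.2 Multiplicative fidelities

*Proof of Proposition 2.* Each $M_{a,b}$ is multiplicative and unitarily invariant. It equals one if $\rho=\sigma$, and vanishes exactly when $\rho\sigma=0$. Also, $M_{a,b}(\rho,\sigma)=M_{b,a}(\sigma,\rho)$. This gives Mult, J1c, J2 and J4. If $\rho$ is pure, then $M_{a,b}^2=\operatorname{tr}(\rho\sigma^b)$, and J3 follows by cancellation in (2.3).

Hölder's inequality, with $\|\rho^{t}\|_{1/t}=\|\sigma^t\|_{1/t}=1$, gives

$$M_{\gamma,1}\le M_{\gamma,\gamma},\qquad M_{1,\gamma}\le M_{\gamma,\gamma}. \tag{A.1}$$

Araki's inequality [17] states that $\operatorname{tr}(B^{1/2}AB^{1/2})^{rq}\le\operatorname{tr}(B^{r/2}A^rB^{r/2})^q$ for $A,B\ge0$, $r\ge1$ and $q>0$. Taking $A=\sigma^\gamma$, $B=\rho^\gamma$, $r=1/\gamma$ and $q=1/2$ yields

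$$\mathcal F^{(\gamma)}\le M_{\gamma,\gamma}^2\le\mathcal F_1^\gamma.$$

This proves J1a and J1b.

For distinct, strictly positive distributions, put $s=\gamma/(1+\gamma)$. The Cauchy–Schwarz inequality is then strict in $Q_sQ_{1-s}>Q_{1/2}^2$, so

$$\mathcal F^{(\gamma)}=(Q_sQ_{1-s})^{1+\gamma}\,Q_{1/2}^{-2\gamma}>Q_{1/2}^2=\mathcal F_1.$$

It remains to prove (2.4). Let $\delta=\|\sqrt\sigma-\sqrt{\sigma'}\|_2$. The bound $\mathcal F_1(\sigma,\sigma')\le\operatorname{tr}\sqrt\sigma\sqrt{\sigma'}$, recalled in [4], gives $\delta^2\le2[1-\mathcal F_1(\sigma,\sigma')]$.

Ando's inequality [18] states that $\|A^b-B^b\|_p\le\big\||A-B|^b\big\|_p$ for $A,B\ge0$, $0<b\le1$ and $p\ge1$. With the triangle and Hölder inequalities, it gives

$$|M_{a,b}(\rho,\sigma)-M_{a,b}(\rho,\sigma')|\le\|\sigma^{b/2}-\sigma'^{\,b/2}\|_{2/b}\le\delta^b.$$

On the convex cone $0\le x,y\le w$, the function $xy/w$ extends continuously by zero to the origin. Elsewhere its partial derivatives have modulus at most one. By (A.1), $\sqrt{\mathcal F^{(\gamma)}}$ therefore changes by at most $\delta+2\delta^\gamma$, which implies (2.4). ∎

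*Proof of Proposition 3.* Let $\rho\sigma\ne0$. The positive matrices $H_1,H_2$ both have as support the range of $\rho\sigma$. Hence

$$\operatorname{tr}(H_1H_2H_1H_2)=\|H_1^{1/2}H_2H_1^{1/2}\|_2^2>0.$$

Moreover,

$$\operatorname{tr}(H_1^2H_2^2)-\operatorname{tr}(H_1H_2H_1H_2)=\tfrac12\big\|[H_1,H_2]\big\|_2^2.$$

Thus $0<G\le1$, with $G=1$ exactly when $H_1$ and $H_2$ commute. They commute if $\rho$ and $\sigma$ do. They also commute if either state is pure, since their common support is then one-dimensional. As $G$ is multiplicative and unitarily invariant, the axioms and Mult follow.

A rank-one projective measurement produces commuting states $p,q$. Therefore

$$\mathcal F_G(\rho,\sigma)\le\mathcal F_1(\rho,\sigma)\le\mathcal F_1(p,q)=\mathcal F_G(p,q),$$

which is Proj.

For qubits, the Cayley–Hamilton theorem gives $[H_1,H_2]=(\det\sigma)\,\rho[\rho,\sigma]\rho$. Hence $\mathcal F_G<\mathcal F_1$ on every non-commuting pair of full-rank qubit states. ∎

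## Appendix B. Metric properties

### B.1 Completion of the proof of Theorem 1

We use the notation of Section 3.1. By (3.2), either (d) or (e) implies the following condition.

**(L)** There is a dimension-independent $K$ such that (3.1) holds whenever $\mathcal F(\sigma,\sigma')=\mathcal F_1(\sigma,\sigma')$.

Any value of $f$ computed from Lemma 1, (3.3) and N1–N5 is also the value for $\mathcal F_1$, because $\mathcal F_1$ obeys the same rules. We first bound the effect of deleting one column of $T$.

**Lemma 3.** *Assume (L). Let $\operatorname{tr}R=1$, $S=S_0\oplus s$ and $T=(T_0\ \ v)$, where $s>0$ is a scalar and $v$ is a column. Then $\Delta=|N(R,S,T)-N(R,S_0,T_0)|$ satisfies both*

$$\Delta\le K\sqrt{2s}\;\|R^{-1/2}TS^{-1/2}\|_2, \tag{B.1}$$

$$\Delta\le K\sqrt{\operatorname{tr}S/s}\;\|R^{-1/2}v\|. \tag{B.2}$$

*Proof.* Both statements are invariant under rescaling $S$, so take $\operatorname{tr}S=1$. We may assume $T\ne0$. For

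$$0<c\le c_0:=\|R^{-1/2}TS^{-1/2}\|_2^{-1},$$

the block matrix of $(R,S,cT)$ is positive semidefinite. Realize it by $X$ and $Y=(Y_0\ \ \sqrt s\,y)$. Here $y$ is a unit vector orthogonal to the columns of $Y_0$. The corresponding states are

$$\rho=XX^\dagger,\qquad\sigma=\sigma_0+s\,yy^\dagger,\qquad\text{where }\sigma_0=Y_0Y_0^\dagger.$$

Let $\mathcal W$ be the span of the columns of $X$ and $Y_0$. For any unit vector $y'\perp\mathcal W$, put $\sigma'=\sigma_0+s\,y'y'^\dagger$. Lemma 1 gives $f(\rho,\sigma')=f(\rho,\sigma_0)$, so

$$c\Delta=|f(\rho,\sigma)-f(\rho,\sigma')|. \tag{B.3}$$

To prove (B.1), take $c=c_0$ and choose $y'$ orthogonal to $y$ as well. Two applications of Lemma 1 give $f(\sigma,\sigma')=f(\sigma_0,\sigma_0)=1-s$. Condition (L) now yields $c_0\Delta\le K\sqrt{2s}$.

To prove (B.2), take $c$ small. Let $y'$ be the normalized projection of $y$ onto $\mathcal W^\perp$, and write $y^\dagger y'=\cos\theta$. If $\Gamma_0$ is the Gram matrix of $(X\ \ Y_0)$, then

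$$\sin^2\theta=z^\dagger\Gamma_0^{-1}z,\qquad z=(X\ \ Y_0)^\dagger y=\begin{pmatrix}cv/\sqrt s\\0\end{pmatrix}.$$

Since $\Gamma_0\to R\oplus S_0$ as $c\to0$, we have $\theta/c\to\|R^{-1/2}v\|/\sqrt s$.

We insert an intermediate state. Let $\tilde Y_0$ be a copy of $Y_0$ in additional orthogonal dimensions, and define

$$Y'=(Y_0\ \ \sqrt s\,y'),\qquad Y''=\Big(Y_0\cos\tfrac\theta2+\tilde Y_0\sin\tfrac\theta2\quad\ \sqrt s\,\frac{y+y'}{\|y+y'\|}\Big).$$

Then

$$Y''^\dagger Y''=S,\qquad Y^\dagger Y''=Y'^\dagger Y''=S\cos\tfrac\theta2.$$

By (3.3) and N4, the state $\sigma''=Y''Y''^\dagger$ satisfies $f(\sigma,\sigma'')=f(\sigma',\sigma'')=\cos(\theta/2)$. Applying (L) twice in (B.3) gives $c\Delta\le2K\sin(\theta/2)\le K\theta$. Divide by $c$ and let $c\to0$. ∎

The auxiliary pair used next is in the spirit of embezzling states [19] and of Åberg's coherence reservoir [20].

*Proof that (L) implies (a).* By N1 and N2, take $\operatorname{tr}R=1$ and $S$ diagonal. Write $S=S_0\oplus s$ and $T=(T_0\ \ v)$, and let $S'=S_0\oplus rs$ with $0<r<1$. For an integer $L\ge2$, put

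$$\Lambda=\operatorname{diag}(1,r,\dots,r^{L-1}),\qquad u=(1,\dots,1).$$

By N3 and N4,

$$N(R,S\otimes\Lambda,T\otimes u)=\sqrt L\,N(R,S,T),$$

and likewise for $S'$.

The last $L$ columns of $T\otimes u$ all equal $v$. Their associated eigenvalues are $s,sr,\dots,sr^{L-1}$ in $S\otimes\Lambda$, and $sr,\dots,sr^L$ in $S'\otimes\Lambda$. Among these columns, delete the one with eigenvalue $s$ from the first triple and the one with eigenvalue $sr^L$ from the second. The resulting triples coincide.

Bound the first deletion by (B.2) and the second by (B.1). Since

$$\operatorname{tr}\Lambda\le\frac1{1-r},\qquad\|u\Lambda^{-1/2}\|^2\le\frac{r^{1-L}}{1-r},$$

we obtain

$$\sqrt L\,|N(R,S,T)-N(R,S',T)|\le\frac K{\sqrt{1-r}}\left[\sqrt{\frac{\operatorname{tr}S}{s}}\,\|R^{-1/2}v\|+\sqrt{2sr}\,\|R^{-1/2}TS'^{-1/2}\|_2\right].$$

The right-hand side does not depend on $L$. Hence $N(R,S,T)=N(R,S',T)$.

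Each eigenvalue of $S$ can therefore be lowered, or raised, without changing $N$. It follows that $N(R,S,T)=N(R,\mathbf 1,T)$, and Lemma 2 applies. ∎

### B.2 Proof of Theorem 2

Let $D_\alpha$ be the classical Rényi divergence. It is non-decreasing in $\alpha$, and $D_\alpha(p\|q)=(\alpha-1)^{-1}\ln Q_\alpha(p,q)$ for $0<\alpha<1$.

We use Theorem 1 of Mu *et al.* [11] in the following form. Suppose two pairs of strictly positive distributions satisfy

$$D_\alpha(\tilde p\|\tilde q)>D_\alpha(p'\|q'),\qquad D_\alpha(\tilde q\|\tilde p)>D_\alpha(q'\|p') \tag{B.4}$$

for all $\alpha\in[\frac12,\infty]$. Then, for large $n$, a single stochastic map sends $\tilde p^{\otimes n}$ to $p'^{\otimes n}$ and $\tilde q^{\otimes n}$ to $q'^{\otimes n}$.

**Lemma 4.** *Let $\mathcal F$ satisfy Mon and Pow. Let $p,q$ have overlapping supports, and let $p',q'$ be strictly positive. If $Q_s(p,q)<Q_s(p',q')$ for all $s\in[0,1]$, then $\mathcal F(p,q)\le\mathcal F(p',q')$.*

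*Proof.* The hypothesis gives $Q_0(p,q)<1$ and $Q_1(p,q)<1$. Thus $D_\alpha(p\|q)$ and $D_\alpha(q\|p)$ diverge as $\alpha\uparrow1$. Choose $\alpha_0\in(\frac12,1)$ at which both exceed $\max\{D_\infty(p'\|q'),D_\infty(q'\|p')\}$.

Obtain $\tilde p,\tilde q$ by mixing $p,q$ with the same small amount of the uniform distribution. As this amount tends to zero, $Q_s(\tilde p,\tilde q)\to Q_s(p,q)$ uniformly on $[1-\alpha_0,\alpha_0]$. For a small enough amount, (B.4) therefore holds on $[\frac12,\alpha_0]$. It also holds on $[\alpha_0,\infty]$, by the choice of $\alpha_0$ and monotonicity in $\alpha$.

The cited theorem, with Mon and Pow, gives $\mathcal F(p,q)^n\le\mathcal F(\tilde p,\tilde q)^n\le\mathcal F(p',q')^n$ for large $n$. ∎

*Proof of Theorem 2.* Property Sin and (2.1) give

$$|\mathcal F(\rho,\sigma)-\mathcal F(\rho,\sigma')|\le2d_S(\sigma,\sigma')\le2\sqrt{1-\mathcal F_1(\sigma,\sigma')}. \tag{B.5}$$

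In particular, $\mathcal F$ is continuous. By (2.1), Mon and the measurement characterization [5], it suffices to prove $\mathcal F=\mathcal F_1$ for distributions $p,q$. By continuity, we may take them distinct and strictly positive, on $n$ outcomes.

Put $w_i=\sqrt{p_iq_i}$ and $W=\sum_iw_i<1$. For $t\in\mathbb R^n$, define

$$p_t=(w_1e^{t_1},\dots,w_ne^{t_n},\,j_t,\,0),\qquad q_t=(w_1e^{-t_1},\dots,w_ne^{-t_n},\,0,\,k_t),$$

where $j_t,k_t$ make the entries sum to one. Both $j_t$ and $k_t$ are concave in $t$ and positive at $t=0$. Hence $\Omega=\{t:j_t,k_t>0\}$ is open and convex, with closure $\{t:j_t,k_t\ge0\}$. The function $\varphi(t)=\mathcal F(p_t,q_t)$ is continuous on this closure.

Two points of the closure matter. At $t_i=\frac12\ln(p_i/q_i)$, we have $\varphi=\mathcal F(p,q)$. At $t_i=-\ln W$, the pair is $(w/W,0,0)$ and $(Ww,0,1-W^2)$. Stochastic maps convert this pair to and from $(1,0)$ and $(W^2,1-W^2)$. There, J3 gives $\varphi=W^2=\mathcal F_1(p,q)$. It remains to show that $\varphi$ is constant on $\Omega$.

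Fix a closed ball in $\Omega$, on which $j_t,k_t\ge m>0$. Take $t,t'$ in this ball at distance $\eta>0$. Since $Q_s(p_t,q_t)=\sum_iw_ie^{(2s-1)t_i}$, there is a constant $C$, independent of $t,t'$ and $s\in[0,1]$, such that

$$Q_s(p_{t'},q_{t'})\le Q_s(p_t,q_t)+C\eta\,|s-\tfrac12|. \tag{B.6}$$

Obtain strictly positive $p',q'$ from $p_t,q_t$ by exchanging the last two outcomes with probability $\epsilon\in(0,\frac12]$. Then

$$\begin{aligned}Q_s(p',q')-Q_s(p_t,q_t)&=j_t^sk_t^{1-s}\big[(1-\epsilon)^s\epsilon^{1-s}+\epsilon^s(1-\epsilon)^{1-s}\big]\\&\ge\tfrac m2\,\epsilon^{1/2-|s-1/2|}\\&>\tfrac m2\sqrt\epsilon\,\ln(1/\epsilon)\,|s-\tfrac12|.\end{aligned} \tag{B.7}$$

Fix $\kappa>0$ and set $\sqrt\epsilon=\kappa\eta$. For small $\eta$ we have $\frac m2\kappa\ln(1/\epsilon)\ge C$. Equations (B.6), (B.7) and Lemma 4 then give $\varphi(t')\le\mathcal F(p',q')$.

Both $\mathcal F_1(p_t,p')$ and $\mathcal F_1(q_t,q')$ are at least $1-\epsilon$. Applying (B.5) in each argument gives $\mathcal F(p',q')\le\varphi(t)+4\sqrt\epsilon$. Exchanging the roles of $t$ and $t'$, we conclude that

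$$|\varphi(t')-\varphi(t)|\le4\kappa\eta$$

for all sufficiently small $\eta$. Since $\kappa$ was arbitrary, $\varphi$ has zero derivative throughout $\Omega$, and is constant. ∎

## Appendix C. Conjectured properties of other measures

The tables of [4] contain nine conjectured entries. They concern four measures that each violate one or more of the axioms. In dimension $d\ge2$, these are

$$\mathcal F_N=\operatorname{tr}\rho\sigma+\sqrt{(1-\operatorname{tr}\rho^2)(1-\operatorname{tr}\sigma^2)},\qquad\mathcal F_C=\frac{d-2+d\,\mathcal F_N}{2(d-1)},$$

$$\mathcal F_A=\big(\operatorname{tr}\sqrt\rho\sqrt\sigma\big)^2,\qquad\mathcal F_{AM}=\frac{2\operatorname{tr}\rho\sigma}{\operatorname{tr}\rho^2+\operatorname{tr}\sigma^2}.$$

All nine entries follow from standard arguments.

*Sep and Joint for $\mathcal F_C$.* In fixed dimension, $\mathcal F_C$ is an increasing affine function of $\mathcal F_N$, which is jointly concave [3].

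*Proj for $\mathcal F_N$ and $\mathcal F_C$.* Dephasing in a basis is an average of unitary conjugations. Joint concavity and unitary invariance therefore give monotonicity.

*Ang and Bur for $\mathcal F_C$.* The vectors $\big(\rho-\mathbf 1/d,\sqrt{1-\operatorname{tr}\rho^2}\big)$ have squared length $1-1/d$ and inner products $\mathcal F_N-1/d$. If $\vartheta$ is the angle between two of them, then $\mathcal F_C=(1+\cos\vartheta)/2$. Thus $d_A=\vartheta/2$ is a metric, and so is $d_B$.

*Ang for $\mathcal F_A$.* Here $d_A$ is the angle between the Hilbert–Schmidt unit vectors $\sqrt\rho$ and $\sqrt\sigma$.

*Sep for $\mathcal F_A$.* The function $g(A)=\operatorname{tr}\sqrt A\sqrt\sigma$ is concave, and $g^2$ is homogeneous of degree one. For $A_1,A_2>0$, put $h_i=g(A_i)^2$. The matrix $(A_1+A_2)/(h_1+h_2)$ is a convex combination of the matrices $A_i/h_i$, on which $g=1$. Hence $g(A_1+A_2)^2\ge h_1+h_2$. Homogeneity and continuity give concavity of $g^2$.

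*Sin for $\mathcal F_{AM}$.* This distance is an instance of the Klamkin–Meir metric [21]. For a direct proof, note that the matrix-valued functions $t\mapsto\sqrt2\,e^{-t\operatorname{tr}\rho^2}\rho$ are unit vectors in $L^2(0,\infty)$ with inner products $\mathcal F_{AM}$. Thus $\sqrt2\,d_S$ is a Hilbert-space distance.

## References

[1] A. Uhlmann. The "transition probability" in the state space of a \*-algebra. *Rep. Math. Phys.* 9:273, 1976.

[2] R. Jozsa. Fidelity for mixed quantum states. *J. Mod. Opt.* 41:2315, 1994.

[3] P. E. M. F. Mendonça, R. d. J. Napolitano, M. A. Marchiolli, C. J. Foster, and Y.-C. Liang. Alternative fidelity measure between quantum states. *Phys. Rev. A* 78:052330, 2008.

[4] Y.-C. Liang, Y.-H. Yeh, P. E. M. F. Mendonça, R. Y. Teh, M. D. Reid, and P. D. Drummond. Quantum fidelity measures for mixed states. *Rep. Prog. Phys.* 82:076001, 2019. arXiv:1810.08034.

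[5] C. A. Fuchs and C. M. Caves. Mathematical techniques for quantum communication theory. *Open Syst. Inf. Dyn.* 3:345, 1995.

[6] K. Matsumoto. Reverse test and quantum analogue of classical fidelity and generalized fidelity. arXiv:1006.0302.

[7] G. Gour and M. Tomamichel. Optimal extensions of resource measures and their applications. *Phys. Rev. A* 102:062401, 2020.

[8] K. M. R. Audenaert et al. Discriminating states: the quantum Chernoff bound. *Phys. Rev. Lett.* 98:160501, 2007.

[9] C. T. Le, T. K. Vu, M. T. Ho, and T. H. Dinh. A weighted spectral quantum fidelity. arXiv:2605.17167.

[10] Z. Maleki Khouzani and S. M. Manjegani. Trace-norm overlaps of quantum states: interpolation, equality, and data-processing rigidity. arXiv:2609.14203.

[11] X. Mu, L. Pomatto, P. Strack, and O. Tamuz. From Blackwell dominance in large samples to Rényi divergences and back again. *Econometrica* 89:475, 2021. arXiv:1906.02838.

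[12] F. Verhagen, M. Tomamichel, and E. Haapasalo. Conditions for large-sample majorization of pairs of flat states in terms of α-z relative entropies. arXiv:2507.07520.

[13] P. Roy. Characterization of additive quantum Rényi divergences. arXiv:2612.50025.

[14] M. Mosonyi and F. Hiai. Test-measured Rényi divergences. *IEEE Trans. Inf. Theory* 69:1074, 2023.

[15] K. M. R. Audenaert and N. Datta. α-z-Rényi relative entropies. *J. Math. Phys.* 56:022202, 2015.

[16] H. Chernoff. A measure of asymptotic efficiency for tests of a hypothesis based on the sum of observations. *Ann. Math. Stat.* 23:493, 1952.

[17] H. Araki. On an inequality of Lieb and Thirring. *Lett. Math. Phys.* 19:167, 1990.

[18] T. Ando. Comparison of norms ⦀f(A) − f(B)⦀ and ⦀f(|A − B|)⦀. *Math. Z.* 197:403, 1988.

[19] W. van Dam and P. Hayden. Universal entanglement transformations without communication. *Phys. Rev. A* 67:060302, 2003.

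[20] J. Åberg. Catalytic coherence. *Phys. Rev. Lett.* 113:150402, 2014.

[21] M. S. Klamkin and A. Meir. Ptolemy's inequality, chordal metric, multiplicative metric. *Pacific J. Math.* 101:389, 1982.
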